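\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Smooth surfaces with two or three apparent double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth complex surfaces in $\PP^5$ having exactly two or exactly three secant lines through a general point. These are the two cases following the theorems of Severi and Russo on surfaces with at most one apparent double point. There are three types with two apparent double points and five types with three. All are rational or ruled over an elliptic curve, and have degree at most nine. The proof rests on a linear relation among the images, under the adjunction map, of the secant lines through a general point.
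\end{abstract}

\maketitle

\section*{Introduction}

Let $S\subset\PP^5$ be a smooth, irreducible, non-degenerate complex surface. The number $\delta=\delta(S)$ of its secant lines through a general point of $\PP^5$ is called the number of \emph{apparent double points} of $S$, because it counts the double points of a general projection of $S$ to $\PP^4$. The problem of describing the surfaces for which $\delta$ is small goes back to Severi \cite{Severi}. He proved that $\delta=0$ only for the Veronese surface, and stated that $\delta=1$ only for quartic rational normal scrolls and quintic del Pezzo surfaces. His proof of the second statement had a gap, and a complete proof was given by Russo \cite{Russo}.

Much of the later work has kept $\delta=1$ and relaxed the other hypotheses. Edge found examples in every dimension \cite{Edge}. Ciliberto, Mella and Russo classified the smooth threefolds with one apparent double point \cite{CMR}, and singular surfaces were treated in \cite{CR2}. A basic tool in these classifications is the projection from a general tangent space, whose degree is at most $\delta$ \cite{CR1} and which is therefore birational when $\delta=1$. We are not aware of a classification for any value $\delta\geq2$. Here we settle the cases $\delta=2$ and $\delta=3$.

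We write $H$ for the hyperplane class, $d$ for the degree and $g$ for the sectional genus of $S$. The symmetric square $E^{(2)}$ of an elliptic curve is a $\PP^1$-bundle over $E$. We denote by $F$ a fibre and by $C_0$ a section with $C_0^2=1$.

\begin{mainthm}
Let $S\subset\PP^5$ be a smooth, irreducible, non-degenerate complex surface. Then $\delta(S)=2$ if and only if $S$ is one of the following:
\begin{enumerate}
\item[\rm(A1)] a rational conic bundle with $d=6$ and $g=2$;
\item[\rm(A2)] the projection, from one of its points, of a del Pezzo surface $Y$ of degree two embedded in $\PP^6$ by $|-2K_Y|$; here $d=7$ and $g=3$;
\item[\rm(A3)] a surface $E^{(2)}$ with $H\equiv 2C_0+F$; here $d=8$ and $g=3$.
\end{enumerate}
Moreover, $\delta(S)=3$ if and only if $S$ is one of the following:
\begin{enumerate}
\item[\rm(B1)] an isomorphic projection of a quintic rational normal scroll in $\PP^6$;
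\item[\rm(B2)] an isomorphic projection of a sextic del Pezzo surface in $\PP^6$;
\item[\rm(B3)] an elliptic scroll of degree six;
\item[\rm(B4)] the plane blown up at nine points and embedded by the quartics through them; here $d=7$ and $g=3$;
\item[\rm(B5)] a surface $E^{(2)}$ with $H\equiv 3C_0$; here $d=9$ and $g=4$.
\end{enumerate}
All eight types occur.
\end{mainthm}

A smooth intersection of three quadrics in $\PP^5$ has four apparent double points. Together with the theorems of Severi and Russo, this gives the following sharp bound.

\begin{maincor}
A smooth non-degenerate surface in $\PP^5$ which is not birationally ruled has at least four apparent double points.
\end{maincor}

The eight surfaces themselves are familiar from adjunction theory, see \cite{Ionescu,SV}. What has to be proved is that there are no others, and the difficulty is that $\delta$ does not visibly bound $d$ or $g$. The double point formula expresses $\delta$ as a sum of terms of both signs. For the projection from a point of $S$, the same formula gives the number $\delta-d+4$, which suggests the bound $d\leq\delta+4$. That bound is false: it fails for (A2), (A3) and (B5), which are covered by plane cubics.

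We use instead the adjunction map $\varphi$, given by $|K_S+H|$. Let $\spn{x_i,y_i}$, for $i=1,\dots,\delta$, be the secant lines through a general point. We show that the Pl\"ucker vectors of the lines $\spn{\varphi(x_i),\varphi(y_i)}$ satisfy a linear relation with non-zero coefficients. This is an instance of Mumford's method of traces \cite{Mumford}, in the form used by Lopez and Pirola \cite{LP}. It is closest to the work of Bastianelli \cite{Bastianelli}, who obtained in this way chords of canonical curves in special position. For $\delta=3$ the relation puts the three lines in a pencil. By differentiating this condition we prove that, when $\varphi$ is birational and $h^0(K_S+H)\geq6$, the three original secant lines would have to be coplanar, and that this is impossible.

\subsection*{Description of the contents}
Section 1 collects the facts on secant lines and adjunction that we need, and proves the linear relation. Section 2 treats the surfaces whose adjunction map is birational, and contains the main geometric argument. Section 3 deals with scrolls and conic bundles, and shows that the list is complete. Section 4 constructs the eight types and computes their numbers of apparent double points.

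\section{Preliminary results}

Throughout, $S\subset\PP^5$ is as in the Theorem. We use the trisecant lemma, Terracini's lemma and the linearity of the general fibre of the Gauss map, for which see \cite{RussoBook}. We also use Severi's theorem that a smooth non-degenerate surface in $\PP^n$, $n\geq5$, has a five-dimensional secant variety unless it is the Veronese surface.

\subsection{The secant lines through a general point}

Assume $\delta>0$. The variety
\[
\Sigma=\{(x,y,p)\in S\times S\times\PP^5 : x\neq y,\ p\in\spn{x,y}\}
\]
is smooth and irreducible of dimension five. By the trisecant lemma, its projection to $\PP^5$ has degree $2\delta$. For a general point $p$ we denote the secant lines through $p$ by
\[
L_i=\spn{x_i,y_i},\qquad i=1,\dots,\delta,
\]
and call the $2\delta$ distinct points $x_i,y_i\in S$ the \emph{marked points}. They have the following properties.

\begin{enumerate}
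\item[(P1)] Each $(x_i,y_i)$ is a general point of $S\times S$, because a proper closed subset of $\Sigma$ does not dominate $\PP^5$. By Terracini's lemma, the embedded tangent planes at $x_i$ and $y_i$ are disjoint. Also, $p$ lies on no tangent plane. Hence the projection $\pi_p\colon S\to\PP^4$ is unramified and identifies only the pairs $x_i,y_i$. The two branches at $\pi_p(x_i)$ meet transversally.

\item[(P2)] On a small analytic neighbourhood of $p$, the marked points are holomorphic functions of $p$. The map $p\mapsto(x_i,y_i)$ is a submersion to $S\times S$, and its fibre through $p$ is an open subset of $L_i$.

\item[(P3)] Since $\Sigma$ is irreducible, an algebraic condition on $p$ and a marked point holds, for general $p$, either for all the marked points or for none.
\end{enumerate}

\subsection{Numerical formulas and adjunction}

Put $K=K_S$, $\chi=\chi(\OO_S)$ and
\[
a=(K+H)^2=K^2+4(g-1)-d.
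\]
The double point formula \cite[\S9.3]{Fulton} reads
\begin{equation}\label{dp0}
2\delta=d^2-10d-5H\cdot K-2K^2+12\chi .
\end{equation}
The right hand side vanishes for a smooth surface in $\PP^4$. Using $H\cdot K=2g-2-d$, we rewrite the formula as
\begin{align}
2\delta&=d^2-5d-10(g-1)-2K^2+12\chi\label{dp1}\\
&=d^2-7d-2(g-1)-2a+12\chi.\label{dp2}
\end{align}
Kodaira vanishing gives
\begin{equation}\label{h0}
h^0(K+H)=\chi+g-1.
\end{equation}
Castelnuovo's bound for an irreducible non-degenerate curve of degree $d$ and genus $g$ in $\PP^4$ is
\begin{equation}\label{cast}
6g\leq(d-2)(d-3).
\end{equation}
It applies in particular to a general hyperplane section of $S$.

The following theorem is due to Sommese and Van de Ven, see \cite{SV} and the references there. A \emph{scroll} is a $\PP^1$-bundle over a curve whose fibres have degree one.

\begin{thm}\label{adj}
Let $H$ be a very ample divisor on a smooth surface $S$. Assume that $(S,H)$ is not $(\PP^2,\OO(1))$, $(\PP^2,\OO(2))$ or a scroll. Then $K+H$ is globally generated. Let $\varphi$ be the morphism it defines.
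\begin{enumerate}[\rm(a)]
\item If $(K+H)^2=0$, then either $H=-K$, or $S$ is a conic bundle over a smooth curve $B$ and $\varphi$ factors through a finite morphism defined on $B$.
\item If $(K+H)^2>0$, then $\varphi$ is the blow-up of finitely many points on a smooth surface $S_1=\varphi(S)$, except in four cases:
\begin{enumerate}[\rm(i)]
\item $S$ is a del Pezzo surface of degree two and $H=-2K$;
\item $(S,H)$ is obtained from {\rm(i)} by blowing up a point and subtracting the exceptional curve;
\item $S$ is a del Pezzo surface of degree one and $H=-3K$;
\item $S=E^{(2)}$ and $H\equiv3C_0$.
\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{A relation among the adjoint lines}

Suppose that $\delta>0$ and that $K+H$ is globally generated and non-trivial. Put $W=H^0(K+H)^*$, and let $\varphi\colon S\to\PP(W)$ be the adjunction map to the space of lines in $W$. By (P1) we have $\varphi(x_i)\neq\varphi(y_i)$, so we may consider the lines
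\[
\ell_i=\spn{\varphi(x_i),\varphi(y_i)}.
\]
Choose vectors $\xi_i,\eta_i\in W$ representing $\varphi(x_i),\varphi(y_i)$.

\begin{prop}\label{trace}
There are non-zero numbers $c_1,\dots,c_\delta$ such that
\[
\sum_{i=1}^{\delta}c_i\,\xi_i\wedge\eta_i=0\quad\text{in }\textstyle\bigwedge^2W.
\]
In particular $\delta\geq2$. If $\delta=2$, then $\ell_1=\ell_2$. If $\delta=3$, then either $\ell_1=\ell_2=\ell_3$, or the three lines are distinct, coplanar and concurrent.
\end{prop}

\begin{proof}
For a line bundle $A$ on $S$, let $A^{[2]}$ be the tautological rank two bundle on the Hilbert scheme $S^{[2]}$. Let $\rho\colon Z\to S^{[2]}$ be the $\PP^1$-bundle of rank one quotients of $H^{[2]}$. It is the family of secant lines, and its natural morphism $f\colon Z\to\PP^5$ has degree $\delta$. We have
\[
\omega_Z\otimes f^*\OO(2)=\rho^*\bigl(\omega_{S^{[2]}}\otimes\det H^{[2]}\bigr)=\rho^*\det\,(K+H)^{[2]}.
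\]
Hence two sections $s,s'$ of $K+H$ give a section $s\wedge s'$ of $\omega_Z\otimes f^*\OO(2)$. Its trace along $f$ is a section of $\omega_{\PP^5}(2)=\OO(-4)$, so it is zero.

The map $f$ is \'etale over $p$, so the trace at $p$ is the sum of the values at the $\delta$ points of $f^{-1}(p)$. Trivialize the fibre of $\OO(-4)$ at $p$. The value at the $i$-th point is then
\[
c_i\bigl(\xi_i(s)\eta_i(s')-\xi_i(s')\eta_i(s)\bigr),
\]
where $c_i\neq0$ does not depend on $s$ and $s'$. This proves the relation.

If $\delta=3$ and two of the lines coincide, the relation shows that all three do. Otherwise they are three collinear points of the Grassmannian. The Grassmannian is cut out by quadrics, so it contains the line through these points, and this line is a pencil of lines.
\end{proof}

\section{Surfaces with birational adjunction map}

In this section we assume that $K+H$ is globally generated and that $\varphi\colon S\to S_1$ is the blow-up of finitely many points on a smooth surface $S_1\subset\PP(W)=\PP^n$. The degree of $S_1$ is $a$.

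\subsection{Adjoint systems of large dimension}

We shall need the classical fact that the double points acquired by the projection of a space curve fail to impose independent conditions on curves of a suitable degree. We include the proof, since our curve may be reducible.

\begin{lem}\label{nodes}
Let $\delta=3$, let $p$ be a point as in {\rm(P1)}, and let $M\subset\PP^5$ be a three-dimensional linear space containing $p$. If a reduced curve $C\subset M\cap S$ passes through the six marked points, then $\deg C\leq5$.
\end{lem}

\begin{proof}
Put $e=\deg C$. By (P1), the image $\overline C=\pi_p(C)$ is a plane curve of degree $e$, and there is an exact sequence
\[
0\to\OO_{\overline C}\to\pi_{p*}\OO_C\to\OO_N\to0,
\]
where $N$ consists of the three reduced points $\pi_p(x_i)$. A linear form not vanishing at $p$ gives a section of $\OO_C(1)=\pi_p^*\OO(1)$. Its image in $H^0(\OO_N(1))$ is non-zero, because $x_i\neq y_i$. Hence the connecting map
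\[
H^0(\OO_N(1))\to H^1(\OO_{\overline C}(1))
\]
is not injective.

The dual sequence is $0\to\pi_{p*}\omega_C\to\omega_{\overline C}\to\OO_N\to0$. Its last map is a surjection from a line bundle, so it is evaluation at $N$ up to non-zero scalars. Since $\omega_{\overline C}=\OO_{\overline C}(e-3)$, Serre duality shows that the evaluation map
\[
H^0(\OO_{\overline C}(e-4))\to H^0(\OO_N)
\]
is not surjective. Three points impose independent conditions on forms of any degree at least two, so $e-4\leq1$.
\end{proof}

\begin{thm}\label{large}
If $n\geq5$, then $\delta\notin\{2,3\}$.
\end{thm}

\begin{proof}
Suppose first that $S_1$ is the Veronese surface. Then $S$ is a blown up plane embedded by quintics with simple base points, so $g=6$, $a=4$ and $\chi=1$. By \eqref{cast} we have $d\geq9$, and \eqref{dp2} gives $2\delta=d^2-7d-6\geq12$.

We may therefore assume that the secant variety of $S_1$ has dimension five. Suppose that $\delta\in\{2,3\}$. By (P1), the marked points lie in the open set on which $\varphi$ is an isomorphism, and the tangent planes to $S_1$ at $\varphi(x_i)$ and $\varphi(y_i)$ are disjoint. By the trisecant lemma, $\ell_i$ meets $S_1$ only at these two points. Thus the lines $\ell_i$ are distinct. Proposition \ref{trace} now shows that $\delta=3$, and that $\ell_1,\ell_2,\ell_3$ are concurrent lines of a plane $\Pi=\Pi(p)$.

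We differentiate $\Pi$ with respect to $p$ (Step 1) and deduce that $L_1,L_2,L_3$ are coplanar (Step 2). We then construct a three-dimensional space meeting $S$ in curves through the six marked points (Steps 3 and 4). This will contradict Lemma \ref{nodes} (Step 5).

From now on we view $\ell_i\subset\Pi$ as vector subspaces of $W$, of dimensions two and three. For a marked point $x$, let $\xi\in\Pi$ represent $\varphi(x)$. Let $T_x\subset W$ be the three-dimensional tangent space to the cone over $S_1$ at $\xi$, and let $\overline T_x$ be its image in $W/\Pi$. We have $T_{x_i}\cap T_{y_i}=0$.

\medskip
\textbf{Step 1.} We claim that
\begin{equation}\label{transv}
T_x\cap\Pi=\spn{\xi}\quad\text{for every marked point }x.
\end{equation}
Otherwise, by (P3), both $T_{x_1}$ and $T_{y_1}$ would meet $\Pi$ in dimension at least two, and so would meet each other. Thus $\overline T_x\cong T_x/\spn{\xi}$, and we identify this two-dimensional space with the tangent space of $S$ at $x$.

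For a tangent vector $v$ to $\PP^5$ at $p$, let
\[
A_v\colon\Pi\to W/\Pi
\]
be the derivative of $\Pi(p)$ in the direction $v$. Since $\xi$ stays in $\Pi$ as $p$ moves, $A_v(\xi)$ is the class of the derivative of $\xi$. In other words,
\begin{equation}\label{velocity}
A_v(\xi)=dx(v)\in\overline T_x .
\end{equation}
If $A_v=0$, then by (P2) the vector $v$ is tangent to both $L_1$ and $L_2$, so $v=0$. Hence $v\mapsto A_v$ is injective.

\medskip
\textbf{Step 2.} Let $v_i\neq0$ be tangent to $L_i$ at $p$, and let $\lambda_i\in\Pi^*$ be an equation of $\ell_i$. By \eqref{velocity}, the map $A_{v_i}$ vanishes on $\ell_i$. Therefore
\[
A_{v_i}=\lambda_i\otimes w_i\qquad\text{with }0\neq w_i\in W/\Pi .
\]
For $j\neq i$, the form $\lambda_i$ vanishes at neither $\xi_j$ nor $\eta_j$, so \eqref{velocity} gives $w_i\in\overline T_{x_j}\cap\overline T_{y_j}$. Now $\overline T_{x_j}+\overline T_{y_j}$ is the image in $W/\Pi$ of a six-dimensional space, so it has dimension at least three. The intersection $\overline T_{x_j}\cap\overline T_{y_j}$ thus has dimension at most one. It follows that $w_1,w_2,w_3$ are proportional. After rescaling, there is a vector $w$ such that
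\begin{equation}\label{w}
A_{v_i}=\lambda_i\otimes w,\qquad \overline T_{x_i}\cap\overline T_{y_i}=\spn{w}\qquad(i=1,2,3).
\end{equation}
The three lines $\ell_i$ are concurrent, so the forms $\lambda_i$ are linearly dependent. By the injectivity of $v\mapsto A_v$, the vectors $v_i$ are linearly dependent too. Hence \emph{the lines $L_1,L_2,L_3$ lie in a plane $P\subset\PP^5$.}

\medskip
\textbf{Step 3.} The line $\spn{w}\subset\overline T_x$ defines a tangent direction $t_x$ to $S$ at each marked point $x$. Let $M_i\subset\PP^5$ be the span of the tangent lines to $S$ at $x_i$ and $y_i$ in these directions. By (P1), it is a three-dimensional space containing $L_i$. Write a vector representing $p$ as a sum of vectors representing $x_i$ and $y_i$, and differentiate. Since the tangent planes at $x_i$ and $y_i$ are disjoint, we find that $v$ is tangent to $M_i$ if and only if $dx_i(v)\in t_{x_i}$ and $dy_i(v)\in t_{y_i}$. By \eqref{velocity}, this means that $A_v(\ell_i)\subset\spn{w}$.

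Suppose that $v$ is tangent to $M_1$. Modulo $w$, the map $A_v$ then has the form $\lambda_1\otimes u$. Evaluating at $\xi_2$ and $\eta_2$ shows that $u$ lies in both $\overline T_{x_2}/\spn{w}$ and $\overline T_{y_2}/\spn{w}$. So $u=0$ by \eqref{w}. Hence $A_v(\Pi)\subset\spn{w}$, and $v$ is tangent to $M_2$ and $M_3$. We conclude that
\[
M_1=M_2=M_3.
\]
We call this space $M=M(p)$. It contains $L_1$, $L_2$ and $L_3$.

\medskip
\textbf{Step 4.} We show that \emph{$M(p)$ is constant when $p$ moves along $L_i$.} We may take $i=1$. During this motion $x_1$ and $y_1$ are fixed, so it suffices to prove that $t_{x_1}$ and $t_{y_1}$ are constant.

Let $\Lambda\subset W$ be the preimage of $\spn{w}$. It has dimension four, and it meets each of $T_{x_1}$ and $T_{y_1}$ in dimension two. Thus
\[
\Lambda/\ell_1=t_{x_1}\oplus t_{y_1}\subset T_{x_1}/\spn{\xi_1}\oplus T_{y_1}/\spn{\eta_1},
\]
and the space on the right is fixed. Let $(\alpha,\beta)$ be a generator of $\Pi/\ell_1\subset\Lambda/\ell_1$ depending holomorphically on $p$. By \eqref{transv}, both $\alpha$ and $\beta$ are non-zero, so they span $t_{x_1}$ and $t_{y_1}$. The map $A_{v_1}$ takes values in $\spn{w}$, so the derivative $(\alpha',\beta')$ along $L_1$ lies in $\Lambda/\ell_1$. Hence $\alpha'\in\spn{\alpha}$ and $\beta'\in\spn{\beta}$ throughout the motion, and the two directions are constant.

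\medskip
\textbf{Step 5.} When $p$ moves along $L_1$, the points $x_2,y_2,x_3,y_3$ move with non-zero velocity, by \eqref{velocity} and \eqref{w}. They stay in $M$ by Steps 3 and 4. The same holds for $x_1,y_1$ when $p$ moves along $L_2$. So every marked point lies on a curve contained in $M\cap S$. Let $C$ be the union of the irreducible curves in $M\cap S$ that pass through at least one marked point. Lemma \ref{nodes} gives $\deg C\leq5$.

The plane curve $\pi_p(C)$ is singular at the three points $\pi_p(x_i)$. By Step 2, these points lie on the line $\pi_p(P)$. By B\'ezout's theorem this line is a component of $\pi_p(C)$, so some component of $C$ lies in $P$. Therefore the tangent plane to $S$ at some marked point meets $P$ in a line. By (P3), this holds at both $x_1$ and $y_1$. Two lines in $P$ meet, so the tangent planes at $x_1$ and $y_1$ meet. This contradicts (P1).
\end{proof}

\subsection{Adjoint systems of small dimension}

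\begin{prop}\label{small}
If $n\leq4$ and $\delta\in\{2,3\}$, then $S$ is of type {\rm(B4)}.
\end{prop}

\begin{proof}
By \eqref{h0} we have $3\leq\chi+g-1=n+1\leq5$.

\medskip
\textbf{Suppose that $\chi\geq1$.} Then $g\leq5$.

If $d\geq9$, the Hodge index theorem gives $ad\leq(2g-2)^2\leq64$, so $a\leq7$. By \eqref{dp2} we get $2\delta\geq18-8-14+12=8$, a contradiction.

Let $d=8$ and $g=5$. A general hyperplane section $\Gamma$ is then a canonical curve, hence projectively normal. So $H^1(\OO_S(j-1))\to H^1(\OO_S(j))$ is injective for every $j$, and all these groups vanish. In particular $H^1(\OO_S)=0$ and $H^1(K-H)=0$. Since $K|_\Gamma$ is trivial, $K$ has a non-zero section. Thus $\chi\geq2$, which contradicts $n\leq4$.

Let $d=8$ and $g\leq4$. Then $H\cdot K<0$, so $p_g=0$, $\chi=1$ and $n=g-1\leq3$. The surface $S_1$ is a plane or a smooth surface in $\PP^3$ with $p_g=0$, so $a\leq3$. This gives $2\delta\geq8-6-6+12=8$, again a contradiction.

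Finally let $d\leq7$. By \eqref{cast} we have $g\leq3$, with equality only if $d=7$. Again $H\cdot K<0$, so $\chi=1$ and $n=g-1$. Since $n\geq2$, we obtain $g=3$, $d=7$ and $S_1=\PP^2$. Thus $H=\varphi^*\OO(1)-K$ is the class of the quartics through the blown up points, and there are $16-7=9$ such points. This is (B4).

\medskip
\textbf{Suppose that $\chi\leq0$.} Then $S_1$ is irregular, so $n=4$ and $g-1=5-\chi$. Let $H_1$ and $K_1$ be the hyperplane and canonical classes of $S_1$. We have
\[
H_1^2=a,\qquad H_1\cdot K_1=(K+H)\cdot K=a-2(g-1).
\]
The vanishing of the right hand side of \eqref{dp0} for $S_1\subset\PP^4$ becomes
\[
2K_1^2=(a-5)(a-10)+2\chi .
\]
By the classification of surfaces, $\chi\leq0$ implies $K_1^2\leq8\chi$. Therefore
\[
-6\leq(a-5)(a-10)\leq14\chi .
\]
It follows that $\chi=0$, $g=6$ and $5\leq a\leq10$. By \eqref{dp2}, the number $d^2-7d=2\delta+10+2a$ lies between $24$ and $36$. So $d=10$ and $a=10-\delta\in\{7,8\}$. In both cases $K_1^2=-3$.

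In particular $S_1$ is neither a scroll nor isomorphic to $\PP^2$. By Theorem \ref{adj}, the class $K_1+H_1$ is globally generated. Its square is $3a-23$. For $a=7$ this is negative, which is impossible. For $a=8$ it equals one, so $|K_1+H_1|$ maps $S_1$ birationally onto a plane. This contradicts $\chi=0$.
\end{proof}

\section{Scrolls, conic bundles and the classification}

\subsection{Scrolls}

\begin{prop}\label{scrolls}
A scroll $S\subset\PP^5$ with $\delta\leq3$ is a quartic rational normal scroll, or is of type {\rm(B1)} or {\rm(B3)}.
\end{prop}

\begin{proof}
The base curve has genus $g$, so $K^2=8(1-g)$ and $\chi=1-g$. By \eqref{dp1},
\[
2\delta=(d-2)(d-3)-6g.
\]
If $g=0$, this gives $(d,\delta)=(4,1)$ or $(5,3)$.

Let $g\geq1$, and fix a ruling $R$. The hyperplanes containing $R$ cut out a base point free subsystem of $|H-R|$. A general member $\Gamma$ is smooth and meets a general ruling once, so it is a section. It has genus $g$ and degree $d-1$. Since $h^0(H-\Gamma)=h^0(R)=1$, the curve $\Gamma$ spans a $\PP^4$. Castelnuovo's bound gives
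\[
6\leq6g\leq(d-3)(d-4).
\]
Hence $d\geq6$ and $\delta\geq d-3$. So $d=6$ and $g=1$.
\end{proof}

\subsection{Conic bundles}

Let $S\to B$ be a conic bundle as in Theorem \ref{adj}(a), and let $q$ be the genus of $B$. Then $\chi=1-q$ and $h^0(K+H)=g-q$.

\begin{lem}\label{base}
If $\delta\in\{2,3\}$ and $g-q\geq5$, then $q=0$.
\end{lem}

\begin{proof}
The image $B'=\varphi(S)$ is a non-degenerate curve in $\PP^n$ with $n\geq4$. Put $b_i=\varphi(x_i)$ and $b_i'=\varphi(y_i)$. We claim that $b_2$ and $b_2'$ are locally constant on the fibres of the submersion $p\mapsto(b_1,b_1')$.

Suppose for instance that $b_2$ is not. Then we can choose $p$ so that $b_1,b_1',b_2$ are three general points of $B'$. By the general position theorem, they span a plane containing no other point of $B'$. Since $b_2\notin\ell_1$, Proposition \ref{trace} shows that $\delta=3$, and that $\ell_1,\ell_2,\ell_3$ are distinct concurrent lines of this plane. Each of them joins two distinct points of $B'$. So they are the three sides of the triangle $b_1b_1'b_2$, which are not concurrent. This proves the claim.

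Let $C_i$ and $C_i'$ be the fibres of $S\to B$ through $x_i$ and $y_i$. They are smooth conics. The fibre of $p\mapsto(b_1,b_1')$ through $p$ is a three-dimensional piece of the join $J$ of $C_1$ and $C_1'$. By the claim, it also lies in the join of $C_2$ and $C_2'$. The two joins are therefore equal.

We may take $p$ general in $J$. By Terracini's lemma, the tangent space to $J$ is constant along $L_1$ and along $L_2$. The closure $G$ of the fibre of the Gauss map of $J$ through $p$ is thus a linear space of dimension at least two. For $p'\in G$ near $p$, the line $L_1(p')$ also lies in $G$. So $G$ contains infinitely many lines joining $C_1$ to $C_1'$, and hence contains one of these conics, say $C_1$. It also contains $y_1$, which by (P1) is not in the plane of $C_1$. It follows that $J=G$ is a $\PP^3$.

We have shown that the planes of two general fibres meet along a line. These planes do not all lie in one $\PP^3$, so they all contain a fixed line $L$. A general fibre meets $L$, and distinct fibres are disjoint. Hence $L$ is contained in $S$ and dominates $B$, so $q=0$.
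\end{proof}

\begin{prop}\label{conics}
A conic bundle as above with $\delta\in\{2,3\}$ is of type {\rm(A1)} or {\rm(A3)}.
\end{prop}

\begin{proof}
We have $a=0$, so \eqref{dp2} becomes
\begin{equation}\label{cb1}
2\delta=d^2-7d-2(g-1)-12(q-1).
\end{equation}
Moreover $K^2=d-4(g-1)\leq8(1-q)$, that is,
\begin{equation}\label{cb2}
g-1\geq2(q-1)+d/4.
\end{equation}
Equality holds exactly when there are no singular fibres.

Let $q=0$. By \eqref{cast} and \eqref{cb1} we have $6\delta\geq2d^2-16d+36$, and the right hand side is at least $22$ for $d\geq7$. So $d\leq6$. Since $g=h^0(K+H)\geq2$, \eqref{cast} forces $d=6$ and $g=2$. This is (A1).

If $q\geq1$, Lemma \ref{base} gives $g\leq q+4$. Suppose that $q\geq2$. By \eqref{cb1} and \eqref{cb2} we have $2\delta\leq d^2-\frac{15}{2}d-16$, so $d\geq10$. Then \eqref{cb2} and $g\leq q+4$ force $q=2$ and $g=6$. Now \eqref{cb1} gives $2\delta\geq30-10-12=8$, a contradiction.

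So $q=1$, and $2\delta=d^2-7d-2(g-1)$ with $d/4\leq g-1\leq4$. The right hand side is negative for $d\leq7$, and is at least $10$ for $d\geq9$. Hence $d=8$, and then $g=3$ and $\delta=2$. Equality holds in \eqref{cb2}, so $S$ is a $\PP^1$-bundle over an elliptic curve.

Let $C_0$ be a section of minimal self-intersection $-e$. We have $e\geq-1$ by \cite[V.2]{Hartshorne}. From $H\cdot F=2$ and $H^2=8$ we get $H\equiv2C_0+(e+2)F$. The elliptic curve $C_0$ has degree $2-e$, which must be at least three. So $e=-1$, which means that $S=E^{(2)}$, and $H\equiv2C_0+F$. This is (A3).
\end{proof}

\subsection{Completeness of the list}

\begin{thm}\label{list}
If $\delta(S)\in\{2,3\}$, then $S$ is of one of the types {\rm(A1)--(A3)} or {\rm(B1)--(B5)}.
\end{thm}

\begin{proof}
The Veronese surface has $\delta=0$. If $S$ is a scroll, it is of type (B1) or (B3) by Proposition \ref{scrolls}. In all other cases Theorem \ref{adj} applies.

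If $H=-K$, then \eqref{dp2} gives $2\delta=(d-3)(d-4)$. So $d=6$, and $S$ is of type (B2). If $S$ is a conic bundle as in Theorem \ref{adj}(a), it is of type (A1) or (A3) by Proposition \ref{conics}.

For the four exceptions of Theorem \ref{adj}(b), the invariants $(d,g,K^2,\chi)$ are
\[
(8,3,2,1),\qquad(7,3,1,1),\qquad(9,4,1,1),\qquad(9,4,0,0).
\]
By \eqref{dp1}, the corresponding values of $\delta$ are $6$, $2$, $8$ and $3$. The second and fourth cases are (A2) and (B5).

In the remaining case we are in the situation of Section 2. Theorem \ref{large} gives $n\leq4$, and Proposition \ref{small} shows that $S$ is of type (B4).
\end{proof}

\begin{rmk}
The known case $\delta=1$ also follows. If $S$ is not a scroll, then $K+H$ is trivial by Theorem \ref{adj} and Proposition \ref{trace}, and $2\delta=(d-3)(d-4)$ gives $d=5$. If $S$ is a scroll, it is a quartic by Proposition \ref{scrolls}. For $\delta\geq4$ the relation of Proposition \ref{trace} no longer forces the lines $\ell_i$ into a pencil, and we make no claim about those cases.
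\end{rmk}

\section{Examples of the eight types}

The invariants of the surfaces in the list are given below. In each case the value of $\delta$ follows from \eqref{dp1}.
\[
\begin{array}{c|ccc|ccccc}
&\text{(A1)}&\text{(A2)}&\text{(A3)}&\text{(B1)}&\text{(B2)}&\text{(B3)}&\text{(B4)}&\text{(B5)}\\ \hline
d&6&7&8&5&6&6&7&9\\
g&2&3&3&0&1&1&3&4\\
\chi&1&1&0&1&1&0&1&0\\
K^2&2&1&0&8&6&0&0&0\\ \hline
\delta&2&2&2&3&3&3&3&3
\end{array}
\]
Together with Theorem \ref{list}, this proves the two equivalences in the Theorem. It remains to recall why each type exists as a smooth surface in $\PP^5$.

\begin{ex}
In the Segre threefold $\PP^1\times\PP^2\subset\PP^5$, general divisors of bidegrees $(2,2)$, $(0,3)$ and $(1,3)$ are of types (A1), (B3) and (B4) respectively. A smooth surface in $\PP^6$ projects isomorphically from a general point, which gives (B1) and (B2).
\end{ex}

\begin{ex}
A del Pezzo surface $Y$ of degree two is embedded by $|-2K_Y|$ in $\PP^6$ as a quadric section of the cone over the Veronese surface. It is cut out by quadrics. It contains no lines, since all its curves have even degree. So no line meets $Y$ in a scheme of length three or more. The projection from a point $y\in Y$ therefore embeds the blow-up of $Y$ at $y$ in $\PP^5$. This gives (A2).
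\end{ex}

\begin{ex}
On $E^{(2)}$ we have $K\equiv-2C_0+F$. The nef cone and the closed effective cone are both spanned by $F$ and $2C_0-F$, see \cite[V.2]{Hartshorne}. Thus a non-zero effective divisor $D\equiv rC_0+sF$ has $r\geq0$ and $r+2s\geq0$. Reider's theorem \cite{Reider} says that if $A$ is nef, $A^2\geq10$, and $A\cdot D\geq3$ for every such $D$, then $K+A$ is very ample.

For $H\equiv2C_0+F$, the class $A=H-K\equiv4C_0$ is ample, with $A^2=16$ and $A\cdot D\geq4$. For $H\equiv3C_0$, the class $A\equiv5C_0-F$ is ample, with $A^2=15$ and $A\cdot D=4r+5s\geq3$. In both cases $H$ is very ample and
\[
h^0(H)=\tfrac12\,H\cdot(H-K)=6.
\]
This gives (A3) and (B5), and completes the proof of the Theorem.
\end{ex}

\end{document}
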